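\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fin}{\hfill $//$}
\title{Critical remainder terms for the series expansion\\ of $L^p$ Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbatis, Filippas and Tertikas improved the sharp $L^p$ Hardy inequality with distance to a set of codimension $k$ in $\R^N$ by an infinite series of logarithmic terms. We show, under their hypothesis alone, that a critical term can be added to the whole series, with a constant independent of the geometry. For $k<N$ this term is the Lorentz norm $L^{p^*,p}$ if $p<N$, Moser's functional with the sharp exponent if $p=N$, and the H\"older seminorm if $p>N$. For $k=N$ a weight is needed. We find the optimal one, and it also gives a further term of the series, with best constant. In particular, the Hardy--Sobolev--Maz'ya inequality holds in all weakly mean convex domains with a constant depending only on $N$ and $p$, and the Hardy--Moser--Trudinger inequality proposed by Nguyen for convex domains is true in every dimension.
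\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be open, let $K$ be a nonempty closed set, $d(x)=\dist(x,K)$ and $1<p<\infty$. The Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\dd x\ge|H|^p\int_\Omega\frac{|u|^p}{d^p}\dd x,
\qquad H=\frac{k-p}{p},\qquad u\in C_c^\infty(\Omega\setminus K),
\end{equation}
holds with $k=N$ if $K$ is a point, and with $k=1$ if $\Omega$ is convex and $K=\partial\Omega$. It can be improved in two ways without lowering the constant. One can add the critical Sobolev norm, as Maz'ya \cite{Ma} did for $p=2$ and affine $K$ of codimension $k<N$. One can also add Hardy terms with logarithmic weights \cite{BM,BFT1}, and Barbatis, Filippas and Tertikas \cite{BFT2} found an infinite series of such terms, each with its best constant. We prove that the two improvements can be made together, with the whole series and for all $p$ and $k$.

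Throughout, $k\in\{1,\dots,N\}$, and $K=\{0\}$ if $k=N$. No smoothness of $\Omega$ or $K$ is assumed. Except in the Corollary below, we suppose that
\[
R:=\sup_\Omega d<\infty .
\]
The hypothesis $\Delta_pd^{(p-k)/(p-1)}\le0$ of \cite{BFT2} can be written as
\[
p\ne k,\qquad (k-p)(d\Delta d+1-k)\ge0\quad\text{in }\mathcal D'(\Omega\setminus K). \tag{C}
\]
For $k=1$ and $K=\partial\Omega$ it reads $-\Delta d\ge0$. For $C^2$ domains this is weak mean convexity \cite{LLL}.

Given $D>R$ we use the variable $s=\log(D/d)$ and put
\[
s_0=s,\qquad s_i=\log(1+s_{i-1}),\qquad X_i=\frac1{1+s_{i-1}},\qquad i=1,2,\dots
\]
These are the functions $X_i(d/D)$ of \cite{BFT2}. We write
\[
\eta(s)=\sum_{i=1}^\infty X_1\cdots X_i,\qquad B(s)=\sum_{i=1}^\infty X_1^2\cdots X_i^2 .
\]
What remains of the energy after the whole series has been subtracted is
\[
I_D[u]=\int_\Omega|\nabla u|^p\dd x-|H|^p\int_\Omega\frac{|u|^p}{d^p}\dd x
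-\frac{p-1}{2p}|H|^{p-2}\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^p}X_1^2\cdots X_i^2\dd x .
\]
It increases with $D$. Let
\[
D_*=\inf\{D>R:\ I_D\ge0\text{ on }W_0^{1,p}(\Omega\setminus K)\}.
\]
The inequality in the main theorem of \cite{BFT2} says that (C) implies $D_*\le D_0(p,k)R$; this is proved again in Theorem B. Finally, let $N'=N/(N-1)$, $\alpha_N=N|S^{N-1}|^{1/(N-1)}$ and, for $p<N$, $p^*=Np/(N-p)$ and
\[
\|u\|_{L^{p^*,p}}^p=p\int_0^\infty|\{|u|>t\}|^{p/p^*}t^{p-1}\dd t\ \ge\ \|u\|^p_{L^{p^*}} .
\]
Functions are extended by zero. Our main result is the following.

{\bf Theorem A} {\em Let $1\le k<N$ and assume (C).

(1) For every $\delta>0$ there is $C=C(N,p,k,\delta)$ such that, for all $D\ge(1+\delta)D_*$ and all $u\in W_0^{1,p}(\Omega\setminus K)$:

(i) if $p<N$, then
\begin{equation}\label{A1}
\|u\|_{L^{p^*,p}}^p\le C\,I_D[u];
\end{equation}
(ii) if $p=N$ and $I_D[u]\le1$, then
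\begin{equation}\label{A2}
\int_\Omega\Bigl(e^{\alpha_N|u|^{N'}}-\sum_{j=0}^{N-1}\frac{\alpha_N^j|u|^{jN'}}{j!}\Bigr)\frac{\dd x}{d^N}\le C;
\end{equation}
(iii) if $p>N$, then
\begin{equation}\label{A3}
|u(x)-u(z)|\le C\,I_D[u]^{1/p}|x-z|^{1-N/p},\qquad x,z\in\R^N .
\end{equation}
(2) Already on a fixed ball in $\Omega\setminus K$, one cannot replace $L^{p^*,p}$ by a smaller rearrangement invariant space, nor $\alpha_N$ or $1-N/p$ by a larger number. The range of $D$ is sharp as well: if $|\Omega|<\infty$ and $D_*>R$, then for $D=D_*$ the inequalities in (1) fail for every $C$.}

In particular, for $D\ge2D_0R$ the constant depends only on $N$, $p$ and $k$. The theorem gives new information even if the series is discarded.

{\bf Corollary} {\em Let $\Omega\ne\R^N$ be any open set in which $d=\dist(\cdot,\partial\Omega)$ is superharmonic. For $u\in C_c^\infty(\Omega)$ let $J[u]=\int_\Omega|\nabla u|^p\dd x-(\frac{p-1}p)^p\int_\Omega|u|^pd^{-p}\dd x$. If $1<p<N$, then
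\begin{equation}\label{cor1}
\|u\|_{L^{p^*}}^p\le\|u\|_{L^{p^*,p}}^p\le C(N,p)\,J[u].
\end{equation}
If $p=N$, $|\Omega|<\infty$, $0\le\beta<N$ and $J[u]\le1$, then
\begin{equation}\label{cor2}
\int_\Omega e^{(1-\beta/N)\alpha_N|u|^{N'}}|x|^{-\beta}\dd x\le C(N,\beta)\,|\Omega|^{1-\beta/N}.
\end{equation}}

As far as we know, the earlier results with a critical remainder for $k<N$ contain no term of the series. Filippas, Maz'ya and Tertikas \cite{FMT} added the $L^{p^*}$ norm to (\ref{hardy}) under (C), for $2\le p<N$, bounded $\Omega$ and a compact $C^2$ manifold $K$. Their constant depends on $\Omega$ and $K$. A constant independent of the domain was obtained for convex domains by Frank and Loss \cite{FL} when $p\ge2$. Banerjee, Kijaczko and Sahu \cite{BKS} recently treated $1<p<2$, for convex domains and for affine $K$. The results on convex domains are deduced from an inequality for the mean distance, which is compared with $d$ by convexity. Inequality (\ref{cor1}) needs only mean convexity.

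For $p>N$ and $k=1$ the H\"older seminorm was added to (\ref{hardy}) by Filippas and Psaradakis \cite{FP}. For $N=2$ and $\beta=0$, the boundedness of the integral in (\ref{cor2}) was proved for the disc by Wang and Ye \cite{WY}, and for bounded convex domains by Lu and Yang \cite{LY}. Nguyen \cite{N} proved it for the ball in every dimension and proposed it for convex domains. The Corollary confirms this.

For $k=N$ a weight is needed. For the series truncated after $m$ terms, the optimal weight is a power of $X_1\cdots X_{m+1}$. This was shown by Filippas and Tertikas \cite{FT} for $p=2$ and by Gkikas and Psaradakis \cite{GP} for $p\ne N$. These weights tend to zero as $m\to\infty$, so they leave no remainder for the whole series. The right weight is a renormalized infinite product. Set
\[
\rho(s)=\exp\int_1^s\eta,\qquad A(s)=1+\int_1^s\frac1\rho,\qquad w(s)=\frac1{\rho(s)A(s)}\quad(s\ge1),
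\]
and $w(s)=1$ for $s\le1$. Then $1/\rho(s)$ is the limit of $(X_1\cdots X_m)(s)/(X_1\cdots X_m)(1)$, and $A$ tends to infinity more slowly than every iterated logarithm. Super-logarithms of this kind were used in weighted inequalities by Ando, Horiuchi and Nakai \cite{AHN}.

We say that $K$ {\em has a regular point} if, near some $x_0\in K$, it is a smooth manifold of codimension $k$, and either $x_0\in\Omega$, or $k=1$ and $\Omega$ contains one side of $K$ near $x_0$. This covers the cases in which best constants are computed in \cite{BFT2}. We call $w$ {\em optimal} in an inequality if the inequality fails, whatever the positive constants, when $w$ is replaced by a positive $\tilde w$ with $\tilde w(s)/w(s)\to\infty$ as $s\to\infty$.

{\bf Theorem B} {\em Let $1\le k\le N$, assume (C), and let $u\in W_0^{1,p}(\Omega\setminus K)$.

(1) There is $D_0=D_0(p,k)$ such that, for $D\ge D_0R$,
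\begin{equation}\label{B0}
I_D[u]\ge\frac{p-1}{2p}|H|^{p-2}\int_\Omega\frac{|u|^p}{d^p}\,w(s)^2\dd x .
\end{equation}
If $k<N$, then for such $D$ Theorem A(1) holds, with $C=C(N,p,k)$, even when $I_D[u]$ is replaced by the difference of the two sides of (\ref{B0}).

(2) If $k=N$ and $D\ge(1+\delta)D_*$, then, with $C=C(N,p,\delta)$,
\begin{align}
\Bigl(\int_\Omega|u|^{p^*}w(s)^{1+p^*/p}\dd x\Bigr)^{p/p^*}&\le C\,I_D[u] &&(p<N),\label{B1}\\
|u(x)-u(z)|&\le C\,I_D[u]^{1/p}\,\omega(|x-z|) &&(p>N),\label{B2}
\end{align}
where $\omega(t)=t^{1-N/p}\,w(\log(D/t))^{-1/p}$.

(3) If $K$ has a regular point, the constant in (\ref{B0}) is the best one and $w$ is optimal in (\ref{B0})--(\ref{B2}).}

In the degenerate case the hypothesis is
\[
p=k,\qquad d\Delta d+1-k\ge0\quad\text{in }\mathcal D'(\Omega\setminus K), \tag{C$'$}
\]
and we define instead
\[
I_D[u]=\int_\Omega|\nabla u|^k\dd x-\int_\Omega\frac{|u|^k}{d^k}X_1^k
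\Bigl\{\Bigl(\frac{k-1}k\Bigr)^k+\frac12\Bigl(\frac{k-1}k\Bigr)^{k-1}\sum_{i=2}^\infty X_2^2\cdots X_i^2\Bigr\}\dd x .
\]
By \cite[Theorem B(1)]{BFT2}, whose proof uses only (C$'$), we have $I_D\ge0$ for every $D>R$. Thus $D_*=R$ in this case.

{\bf Theorem C} {\em Let $2\le k\le N$, assume (C$'$), and let $u\in W_0^{1,k}(\Omega\setminus K)$.

(1) There is $D_0=D_0(k)$ such that, for $D\ge D_0R$,
\begin{equation}\label{C0}
I_D[u]\ge\frac12\Bigl(\frac{k-1}k\Bigr)^{k-1}\int_\Omega\frac{|u|^k}{d^k}X_1^k\,w(s_1)^2\dd x .
\end{equation}
(2) Let $D\ge(1+\delta)R$. If $k<N$, then (\ref{A1}) holds. If $k=N$ and $I_D[u]\le1$, then
\begin{equation}\label{C1}
\int_\Omega\exp\Bigl(c\,\bigl(w(s_1)^{1/N}|u|\bigr)^{N'}\Bigr)\dd x\le CD^N .
\end{equation}
The positive constants depend only on $N$, $k$ and $\delta$.

(3) If $K$ has a regular point, the constant in (\ref{C0}) is the best one and $w$ is optimal in (\ref{C0}) and (\ref{C1}).}

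The analogue of (\ref{C1}) without the series is the optimal Leray--Trudinger inequality of di Blasio, Pisante and Psaradakis, which Wang and Sun extended to finitely many terms; see the account and references in \cite{BPP}. We do not determine the best values of the constants denoted by $c$ and $C$ above.

In Section 2 we use the vector field method of \cite{BFT1,BFT2}, keeping the convexity and curvature terms. Section 3 turns these terms into critical norms. As in \cite{FMT}, we combine the $L^1$ Sobolev inequality with an integration by parts against $\nabla d$. The new point is to do this on the level sets of the scale invariant function $|u|^pd^{N-p}$, which removes all dependence on the geometry and on the sign of $p-2$. Section 4 contains the proofs of optimality.

\section{The series expansion}

We first collect the properties of the weights.

\begin{lemma}\label{weights}
The functions $\eta$ and $B$ are finite, strictly decreasing and $C^1$ on $(0,\infty)$. They satisfy $-2\eta'=\eta^2+B$, $|B'|\le2\eta^3$ and $s\eta(s)\to1$ as $s\to\infty$. For $s>1$,
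\begin{equation}\label{ric}
-w'=w(\eta+w),\qquad -2(\eta+w)'-(\eta+w)^2=B+w^2,\qquad cs^{-5/4}\le w\le1 .
\end{equation}
As $s\to\infty$, we have $A\to\infty$ and $w=o(X_1\cdots X_m)$ for every $m$.
\end{lemma}

{\em Proof.} Let $Y_i=X_1\cdots X_i$. Then $s_i'=Y_i$ and $-Y_i'=Y_i(Y_1+\dots+Y_i)$. Since $\int_{s_1}^sY_i=s_i-s_{i+1}$ and $s_i\downarrow0$,
\begin{equation}\label{tele}
\int_{s_1}^s\eta=s_1 .
\end{equation}
The $Y_i$ decrease, so $\eta(s)\le s_1/(s-s_1)$. Hence $\eta$ is finite and tends to zero, and both series can be differentiated termwise. This gives the formula for $\eta'$ and the bound for $B'$. The relation $\eta(s)=X_1(1+\eta(s_1))$ gives $s\eta\to1$. The two identities in (\ref{ric}) follow by differentiation.

By (\ref{tele}), $\rho(s)=(1+s)\rho(s_1)$. Thus $A(s)-A(s_1)$ has derivative zero and is a positive constant, so $A\to\infty$. Since $-Y_m'/Y_m\le\eta$, we have $\rho\ge c_m/Y_m$ for $s\ge1$. This yields $w=o(Y_m)$ and $A\le C\log(1+s)$. Finally $s\eta\to1$ implies $\rho\le Cs^{9/8}$, and the lower bound for $w$ follows. \fin

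To treat (C) and (C$'$) together we set
\[
(\tau,\gamma,h)=(s,1,H)\quad\text{if }p\ne k,\qquad
(\tau,\gamma,h)=\Bigl(s_1,X_1,\frac{k-1}k\Bigr)\quad\text{if }p=k,
\]
and $\kappa=\frac{p-1}{2p}|h|^{p-2}$. From now on $\eta$, $B$ and $w$ are evaluated at $\tau$ unless another argument is shown. In both cases $h\ne0$, $0<\gamma\le1$,
\[
I_D[u]=\int|\nabla u|^p\dd x-\int P(s)\frac{|u|^p}{d^p}\dd x,\qquad P=\gamma^p(|h|^p+\kappa B),
\]
and, with subscripts denoting derivatives,
\begin{equation}\label{gam}
\tau_s=\gamma,\qquad pH-(p-1)\gamma_s/\gamma=ph\gamma .
\end{equation}

Let $U=\Omega\setminus K$. It suffices to prove our inequalities in the class $\Lip(U)$ of Lipschitz functions with compact support. Indeed, (\ref{B0}) and (\ref{C0}) then extend by Fatou's lemma. They show that $I_D$ is continuous on $W_0^{1,p}(U)$ for every $D>R$, and the other inequalities extend by density. The quotient $\nabla u/u$ is used only where $u\ne0$; recall that $\nabla u=0$ a.e.\ on $\{u=0\}$.

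The distribution $\nu=d\Delta d+1-k$ has a sign in $U$, so it is a Radon measure. By mollification we may integrate by parts against functions in $\Lip(U)$. We have $h\nu\ge0$, and the negative part $\nu_-$ vanishes unless $p>k$. Put $\Psi(t)=t^2(1+t)^{p-2}$.

\begin{lemma}\label{field}
There are constants $a,c>0$ and $L>2$, a $C^1$ function $y$ and a continuous function $q$ on $(0,\infty)$, all depending only on $p$ and $k$, with the following properties. We have $|y|\le p|h|/2$ everywhere, $y=0$ for $\tau\le L-1$, and
\[
y=\eta+w+a\tau^{-2},\qquad q\ge\tau^{-3}\qquad\text{for }\tau\ge L .
\]
If $b=h+y(\tau)/p$ and $\xi=\dfrac{d\,\nabla u}{\gamma u}+b\nabla d$, then for all $D>R$ and $u\in\Lip(U)$,
\begin{equation}\label{main}
I_D[u]\ge\int\gamma^p\bigl(\kappa w^2+q(\tau)+c\Psi(|\xi|)\bigr)\frac{|u|^p}{d^p}\dd x+c\int\frac{|u|^p}{d^p}\dd\nu_- .
\end{equation}
\end{lemma}

{\em Proof.} For the moment let $y$ be any $C^1$ function with $|y|\le p|h|/2$, so that $1/2\le b/h\le3/2$. Consider the vector field
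\[
T=\gamma^{p-1}|b|^{p-2}b\,d^{1-p}\nabla d .
\]
We use the standard convexity inequality
\[
|v_1+v_2|^p\ge|v_1|^p+p|v_1|^{p-2}v_1\cdot v_2+c_p|v_2|^2(|v_1|+|v_2|)^{p-2},\qquad v_1,v_2\in\R^N,
\]
with $v_1=-\gamma bu\nabla d/d$ and $v_2=\gamma u\xi/d$. It gives
\[
|\nabla u|^p\ge-T\cdot\nabla|u|^p-(p-1)|T|^{\frac p{p-1}}|u|^p+c\gamma^p\Psi(|\xi|)\frac{|u|^p}{d^p}.
\]
Since $\nabla s=-\nabla d/d$ and $|\nabla d|=1$ a.e., (\ref{gam}) yields
\begin{gather*}
\diver T-(p-1)|T|^{\frac p{p-1}}=d^{-p}\bigl(\gamma^pQ+\gamma^{p-1}|b|^{p-2}b\,\nu\bigr),\\
Q=ph|b|^{p-2}b-(p-1)|b|^p-\frac{p-1}p|b|^{p-2}y' .
\end{gather*}
An integration by parts now gives (\ref{main}) with $q=Q-|h|^p-\kappa(B+w^2)$.

It remains to choose $y$. By Taylor's formula,
\[
Q=|h|^p+\kappa(-2y'-y^2)+O(|y|^3+|yy'|).
\]
Take $y=\eta+w+a\tau^{-2}$; the last term plays the role of the quadratic correction in \cite{BFT2}. By Lemma \ref{weights}, $\tau y\to1$ and $\tau^2y'\to-1$. So for large $\tau$ the error term is at most $C_1\tau^{-3}$ in absolute value, with $C_1$ independent of $a$. By (\ref{ric}),
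\[
-2y'-y^2=B+w^2+4a\tau^{-3}-2a\tau^{-2}(\eta+w)-a^2\tau^{-4}=B+w^2+(2a+o(1))\tau^{-3}.
\]
We fix $a=(C_1+1)/\kappa$ and then $L$ large. Finally we multiply $y$ by a smooth cut-off that increases from $0$ at $L-1$ to $1$ at $L$. \fin

If $D_0$ is so large that $s\ge\log D_0$ implies $\tau\ge L$, then (\ref{main}) contains (\ref{B0}) and (\ref{C0}). In particular $D_*\le D_0R$.

For $0<\eps\le1$ we now define
\[
\zeta=\frac{d\,\nabla u}u+H\nabla d,\qquad
E_\eps[u]=\int(|\zeta|-\eps)_+^p\frac{|u|^p}{d^p}\dd x+\int\frac{|u|^p}{d^p}\dd\nu_- .
\]
This functional involves neither $D$ nor the logarithms.

\begin{prop}\label{deficit}
Let $D\ge(1+\delta)D_*$. Then for $u\in\Lip(U)$,
\begin{gather}
\int\gamma^p\bigl(w^2+\Psi(|\xi|)\bigr)\frac{|u|^p}{d^p}\dd x+\int\frac{|u|^p}{d^p}\dd\nu_-\le C(p,k,\delta)\,I_D[u],\label{basic}\\
E_\eps[u]\le C(p,k,\delta,\eps)\,I_D[u].\label{EI}
\end{gather}
If $D\ge D_0R$, then (\ref{EI}) also holds with $I_D[u]-\kappa\int\gamma^pw^2|u|^pd^{-p}\dd x$ in place of $I_D[u]$, and with $C=C(p,k,\eps)$.
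\end{prop}

{\em Proof.} Let $\delta'=\frac12\log(1+\delta)$. Then $s\ge2\delta'$ in $U$ and $I_{De^{-\delta'}}\ge0$, so
\[
I_D[u]\ge\int\bigl(P(s-\delta')-P(s)\bigr)\frac{|u|^p}{d^p}\dd x .
\]
As $P$ is continuous and strictly decreasing, it follows that
\begin{equation}\label{inner}
\int_{\{s\le\ell\}}\frac{|u|^p}{d^p}\dd x\le C_\ell\,I_D[u]\qquad\text{for every }\ell<\infty,
\end{equation}
with $C_\ell=C(p,k,\delta,\ell)$. The negative part of $q(\tau)$ is bounded in $U$ and vanishes for $\tau\ge L$. Hence (\ref{main}) and (\ref{inner}) imply (\ref{basic}).

Next, $\zeta=\gamma\xi+(H-\gamma b)\nabla d$, and therefore
\[
(|\zeta|-\eps)_+\le\gamma(|\xi|-\eps/2)_++(|\gamma b-H|-\eps/2)_+ .
\]
The last term is bounded, and it vanishes for large $s$ because $\gamma b\to H$. Also $(t-\eps/2)_+^p\le C_\eps\Psi(t)$. So (\ref{EI}) follows from (\ref{basic}) and (\ref{inner}). If $D\ge D_0R$, the same pointwise bound can be combined directly with (\ref{main}), where now $q\ge\tau^{-3}$. This proves the last assertion. \fin

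\section{The critical remainder terms}

We introduce the measure and the function
\[
\mathrm d\mu=d^{-N}\dd x,\qquad f=|u|^pd^{N-p},
\]
and write $\|\cdot\|_r$ for the norm of $L^r(\mu)$. Then $f\dd\mu=|u|^pd^{-p}\dd x$ and
\begin{equation}\label{gradf}
d\,\nabla f=f\,\bigl(p\zeta+(N-k)\nabla d\bigr).
\end{equation}
The sharp $L^1$ Sobolev inequality in $\R^N$ has constant $\alpha_N^{1/N'}$. Applied to $d^{1-N}G$ it gives
\begin{equation}\label{iso}
\alpha_N^{1/N'}\|G\|_{N'}\le\int\bigl(d\,|\nabla G|+(N-1)G\bigr)\dd\mu,\qquad 0\le G\in\Lip(U).
\end{equation}
The next estimate is the heart of the paper.

\begin{prop}\label{key}
Let $k<N$ and $1<r\le N'$. There are $\eps\in(0,1]$ and $C$, depending only on $N$, $p$ and $r$, such that
\[
\|f\|_r\le C\,E_\eps[u]\qquad\text{for all }u\in\Lip(U).
\]
\end{prop}

{\em Proof.} Write $E=E_\eps[u]$ and $F=\|f\|_r$, and assume $F>0$. Since $t\le2\eps+\eps^{1-p}(t-\eps)_+^p$, every measurable set $S$ satisfies
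\begin{equation}\label{lin}
\int_Sf|\zeta|\dd\mu\le2\eps\int_Sf\dd\mu+\eps^{1-p}E .
\end{equation}
Let $\Lambda=MF$, with $M\ge1$ to be chosen. Constants without subscripts do not depend on $\eps$ or $M$.

{\bf Step 1.} We have $\diver(d^{1-N}\nabla d)=d^{-N}(\nu+k-N)$. Testing with $(f-\lambda)_+$, $\lambda>0$, and using (\ref{gradf}) we obtain
\[
\int_{\{f>\lambda\}}f\,(p\zeta\cdot\nabla d+N-k)\dd\mu=(N-k)\int(f-\lambda)_+\dd\mu-\int(f-\lambda)_+d^{-N}\dd\nu .
\]
The integral of $(N-k)f$ cancels, and we are left with
\[
(N-k)\,\lambda\,\mu\{f>\lambda\}=-p\int_{\{f>\lambda\}}f\,\zeta\cdot\nabla d\dd\mu-\int(f-\lambda)_+d^{-N}\dd\nu .
\]
Since $N-k\ge1$ and $(f-\lambda)_+d^{-N}\le|u|^pd^{-p}$, (\ref{lin}) gives
\[
\lambda\,\mu\{f>\lambda\}\le2p\eps\int_{\{f>\lambda\}}f\dd\mu+C_\eps E .
\]
We multiply by $r\lambda^{r-2}$ and integrate over $(0,\Lambda)$. The result is
\begin{equation}\label{low}
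\|\min(f,\Lambda)\|_r^r\le\frac r{r-1}\bigl(2p\eps F^r+C_\eps E\Lambda^{r-1}\bigr).
\end{equation}

{\bf Step 2.} By Chebyshev's inequality, $\mu\{f>\Lambda\}\le1$ and $\int_{\{f>\Lambda\}}f\dd\mu\le M^{1-r}F$. Hence (\ref{iso}), (\ref{gradf}) and (\ref{lin}) give
\begin{equation}\label{high}
\|(f-\Lambda)_+\|_r\le\|(f-\Lambda)_+\|_{N'}\le C\int_{\{f>\Lambda\}}f(1+|\zeta|)\dd\mu\le CM^{1-r}F+C_\eps E .
\end{equation}
From (\ref{low}) and (\ref{high}),
\[
F\le C(\eps^{1/r}+M^{1-r})F+C_{\eps,M}\bigl(E^{1/r}F^{1-1/r}+E\bigr).
\]
We choose $\eps$ and $M$ so that the first term on the right is at most $F/2$. Young's inequality completes the proof. \fin

{\em Proof of Theorem A(1), and of Theorem C(2) for $k<N$:} Fix the $\eps$ that Proposition \ref{key} provides for $r=N'$. We have $|\nabla u|^p\le C|u|^pd^{-p}(1+(|\zeta|-\eps)_+^p)$. So by H\"older's inequality, for every measurable $S$,
\begin{equation}\label{local}
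\int_S\Bigl(|\nabla u|^p+\frac{|u|^p}{d^p}\Bigr)\dd x\le C\bigl(1+\mu(S)^{1/N}\bigr)E_\eps[u].
\end{equation}

{\bf (i) The case $p<N$.} We first show that
\begin{equation}\label{sob}
\|u\|_{L^{p^*}}^p\le C\,E_\eps[u],\qquad u\in\Lip(U).
\end{equation}
We may assume $E_\eps[u]=1$, so that $\|f\|_{N'}\le C$. The function $v=(|u|-d^{1-N/p})_+$ vanishes outside $S=\{f>1\}$, and $\mu(S)\le C$. On $S$ we have $|\nabla v|\le|\nabla u|+C|u|/d$. By (\ref{local}) and the Sobolev inequality, $\|v\|_{L^{p^*}}\le C$. Where $f>2^p$ we have $|u|\le2v$. Where $f\le2^p$ we have $|u|^{p^*}\dd x=f^{N/(N-p)}\dd\mu\le Cf^{N'}\dd\mu$. This proves (\ref{sob}).

To reach the Lorentz norm we use a slowly varying form of Maz'ya's truncation argument \cite{Ma}. Fix $\theta\in(0,1)$ with $\theta|H|\le\eps/2$ and set
\[
u_j=\min\bigl(e^{-j\theta}|u|^{1+\theta},\,e^{j\theta}|u|^{1-\theta}\bigr)=|u|\,e^{-\theta|\log|u|-j|},\qquad j\in\mathbb Z .
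\]
Then $u_j\in\Lip(U)$, $\sum_ju_j^p\le C|u|^p$, and $u_j\ge e^j$ where $|u|\ge e^j$. The field $\zeta_j$ associated with $u_j$ equals $(1\pm\theta)\zeta\mp\theta H\nabla d$ a.e. Hence $(|\zeta_j|-\eps)_+\le2(|\zeta|-\eps/4)_+$. Applying (\ref{sob}) to each $u_j$, and then (\ref{EI}), we get
\[
\sum_je^{jp}|\{|u|>e^j\}|^{p/p^*}\le C\sum_jE_\eps[u_j]\le C\,E_{\eps/4}[u]\le C\,I_D[u].
\]
This is (\ref{A1}).

{\bf (ii) The case $p=N$.} Now $f=|u|^N$, and Propositions \ref{deficit} and \ref{key} give
\begin{equation}\label{NN}
\bigl\||v|^N\bigr\|_{N'}\le C\,I_D[v],\qquad v\in\Lip(U).
\end{equation}
We may assume $u\ge0$. Let $u^*(V)=\inf\{t\ge0:\mu\{u>t\}\le V\}$. For a small $V_0$, to be fixed in Step 3, put
\[
\lambda=u^*(V_0),\qquad u_1=\min(u,\lambda),\qquad u_2=(u-\lambda)_+,\qquad g(t)=u^*(V_0e^{-t}).
\]
In Steps 1 and 2 the constants do not depend on $V_0$.

{\bf Step 1.} By (\ref{NN}), $I_D[u_1]\ge c\lambda^NV_0^{1/N'}$. Moreover $P$ is bounded in $U$ and $\mu\{u>\lambda\}\le V_0$. Therefore
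\begin{align}
1\ge I_D[u]&=I_D[u_1]+\int|\nabla u_2|^N\dd x-\int P\,(u^N-u_1^N)\dd\mu\nonumber\\
&\ge\int|\nabla u_2|^N\dd x-C\int u_2^N\dd\mu+\bigl(cV_0^{1/N'}-CV_0\bigr)\lambda^N .\label{split}
\end{align}

{\bf Step 2.} Let $0<V<V'\le V_0$ and suppose that $j:=u^*(V)-u^*(V')>0$. The set $S=\{u^*(V')<u<u^*(V)\}$ has $\mu(S)\le V'-V$. Inequality (\ref{iso}) for $G=\min((u-u^*(V'))_+,j)$ gives
\[
j\,\bigl((\alpha_NV)^{1/N'}-(N-1)V'\bigr)\le\int_Sd\,|\nabla u|\dd\mu\le(V'-V)^{1/N'}\Bigl(\int_S|\nabla u|^N\dd x\Bigr)^{1/N}.
\]
Since $d\,|\nabla u|$ is bounded, the first inequality shows that $u^*$ is locally Lipschitz on $(0,V_0]$. Dividing by $V'-V$ and letting $V'\to V$, we find that for a.e.\ $V$,
\[
|(u^*)'(V)|^N\bigl((\alpha_NV)^{1/N'}-(N-1)V\bigr)^N\le\frac{\mathrm d}{\mathrm dV}\int_{\{u>u^*(V)\}}|\nabla u|^N\dd x .
\]
The last integral is nondecreasing in $V$. Integration therefore yields
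\[
\int|\nabla u_2|^N\dd x\ge\alpha_N^{N-1}\int_0^\infty|g'|^N\bigl(1-CV_0^{1/N}e^{-t/N}\bigr)\dd t .
\]
On the other hand, an integration by parts and H\"older's inequality give
\[
\int u_2^N\dd\mu=V_0\int_0^\infty(g-\lambda)^Ne^{-t}\dd t\le N^NV_0\int_0^\infty|g'|^Ne^{-t}\dd t .
\]

{\bf Step 3.} We insert these two estimates in (\ref{split}). For a sufficiently small $V_0=V_0(N,k,\delta)$ and some $c_0=c_0(N,k,\delta)>0$ we obtain
\begin{equation}\label{oned}
\alpha_N^{N-1}\int_0^\infty|g'|^N\bigl(1-\tfrac12e^{-t/N}\bigr)\dd t+c_0\lambda^N\le1 .
\end{equation}
In particular $\lambda\le C$. Set
\[
\sigma(t)=\sigma_0+\int_0^t\bigl(1-\tfrac12e^{-r/N}\bigr)^{-\frac1{N-1}}\dd r,\qquad\sigma_0=\alpha_Nc_0^{-\frac1{N-1}} .
\]
Then $\sigma'\ge1$ and $\sigma(t)\le t+C$. Define $\phi(\sigma(t))=\alpha_N^{1/N'}g(t)$, and let $\phi$ be linear on $[0,\sigma_0]$ with $\phi(0)=0$. Then (\ref{oned}) says exactly that $\int_0^\infty|\phi'|^N\le1$.

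Moser's lemma \cite{Mo} states that $\int_0^\infty e^{\phi^{N'}-\sigma}\dd\sigma\le C(N)$ for every nondecreasing, absolutely continuous $\phi$ with $\phi(0)=0$ and $\int_0^\infty|\phi'|^N\le1$. We apply it to $\theta^{1/N'}\phi(\cdot/\theta)$ and return to the variable $V$. This gives
\begin{equation}\label{moser}
\int_0^{V_0}e^{\theta\alpha_Nu^*(V)^{N'}}V^{\theta-1}\dd V\le\frac C\theta,\qquad0<\theta\le1 .
\end{equation}
With $\theta=1$ this bounds the part of (\ref{A2}) where $u>\lambda$. Where $u\le\lambda$, the bracket in (\ref{A2}) is at most $Cu^{NN'}$, and we use (\ref{NN}).

{\bf (iii) The case $p>N$.} We may assume $I_D[u]=1$ and $u(x)\ne0$. The ball $\cB_x$ with centre $x$ and radius $d(x)/2$ has $\mu(\cB_x)\le C$. By (\ref{local}), (\ref{EI}) and Morrey's inequality in $\cB_x$,
\[
|u(x)|\le Cd(x)^{1-N/p},\qquad|u(x)-u(z)|\le C|x-z|^{1-N/p}\quad(z\in\cB_x).
\]
If $z\notin\cB_x$, then $d(x),d(z)\le3|x-z|$, and we use the first bound at both points. \fin

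This proof used only (\ref{EI}) and the boundedness of $P$. By the last assertion of Proposition \ref{deficit}, it applies with $P+\kappa w^2$ in place of $P$ when $p\ne k$ and $D\ge D_0R$. Theorem B(1) is therefore proved as well.

{\em Proof of the Corollary:} Given $u$, choose $R_1$ larger than the maximum of $d$ on its support. Apply Theorem A to $\Omega\cap\{d<R_1\}$ with $K=\partial\Omega$, $k=1$ and $D=2D_0R_1$. Since $I_D\le J$, this gives (\ref{cor1}).

For (\ref{cor2}) we have $R^N\le C|\Omega|$, and we take $D=2D_0R$ and $\theta=1-\beta/N$. Since $\mathrm dx\le R^N\dd\mu$ in $\Omega$, the rearrangement of $|u|$ with respect to Lebesgue measure is at most $u^*(V)$ at the point $R^NV$. By the Hardy--Littlewood inequality, the integral in (\ref{cor2}) is at most
\[
CR^{N\theta}\int_0^{|\Omega|/R^N}e^{\theta\alpha_Nu^*(V)^{N'}}V^{\theta-1}\dd V\le\frac C\theta\bigl(R^{N\theta}+|\Omega|^\theta\bigr)\le\frac C\theta|\Omega|^\theta .
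\]
Here we used (\ref{moser}), and $u^*(V)\le\lambda\le C$ for $V\ge V_0$. \fin

We turn to the distance from a point.

{\em Proof of Theorem B(2), and of Theorem C(2) for $k=N$:} We may assume $I_D[u]\le1$. In polar coordinates $\mu$ is the product of $\mathrm ds$ and the surface measure of $S^{N-1}$. By (\ref{gradf}) and (\ref{gam}),
\[
f_s=-pf\,\zeta\cdot\nabla d=f\,\bigl(\gamma y-(p-1)\gamma_s/\gamma-p\gamma\,\xi\cdot\nabla d\bigr),
\]
and so
\[
(\gamma^{p-1}wf)_s=\gamma^pwf\,\bigl(y+w'/w-p\,\xi\cdot\nabla d\bigr).
\]
The function $y+w'/w$ is bounded and equals $a\tau^{-2}$ for $\tau\ge L$. By (\ref{ric}) its absolute value is at most $Cw$. Also $w|\xi|\le w^2+C\Psi(|\xi|)$, as one sees by considering $|\xi|\le1$ and $|\xi|>1$ separately. Integrating and using (\ref{basic}), we conclude that
\begin{equation}\label{sphere}
\gamma^{p-1}w\int_{S^{N-1}}f\dd S\le C\qquad\text{for every }s>0 .
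\end{equation}
For $t\ge0$ let $\cA_t$ be the annulus $\{|s-t|<1\}$, and let $\gamma(t)$ and $W_t$ be the values of $\gamma$ and $w(\tau)$ at $s=t$. On $\cA_t\cap\Omega$ the functions $\gamma$ and $w$ are comparable to these values. Put
\[
M_t=\int_{\cA_t}f\dd\mu,\qquad e_t=\int_{\cA_t\cap\Omega}\gamma^p\Psi(|\xi|)f\dd\mu .
\]
From (\ref{sphere}), (\ref{basic}) and $d\,|\nabla u|\le\gamma|u|(|\xi|+|b|)$ we get
\begin{equation}\label{ann}
\begin{gathered}
\gamma(t)^{p-1}W_tM_t\le C,\qquad e_t\le C,\qquad\sum_{j=0}^\infty\bigl(e_j+\gamma(j)^pW_j^2M_j\bigr)\le C,\\
\int_{\cA_t}|\nabla u|^p\dd x\le C\bigl(e_t+\gamma(t)^pM_t\bigr).
\end{gathered}
\end{equation}

{\bf (a) $p<N$.} Here $\gamma=1$. Let $r=p^*/p$. The Sobolev inequality in the annuli $\cA_j$, which are dilates of each other, gives
\[
\int|u|^{p^*}w^{1+r}\dd x\le C\sum_jW_j^{1+r}(e_j+M_j)^r
\le C\sup_j\bigl(W_j(e_j+M_j)\bigr)^{r-1}\sum_jW_j^2(e_j+M_j).
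\]
By (\ref{ann}) this is bounded, which proves (\ref{B1}).

{\bf (b) $p>N$.} Again $\gamma=1$. Let $u(x)\ne0$. Since $\cB_x\subset\cA_{s(x)}$, the integral of $|\nabla u|^p+|u|^pd^{-p}$ over $\cB_x$ is at most $C/w(s(x))$. As $w$ is nonincreasing, Morrey's inequality gives $|u(x)|\le C\omega(|x|)$, and also $|u(x)-u(z)|\le C\omega(|x-z|)$ for $z\in\cB_x$. Since $w'/w$ is bounded and tends to zero, $\omega(t)\le C\omega(t')$ whenever $t\le3t'$. We conclude as in case (iii) above.

{\bf (c) $p=N$.} Now $\gamma=e^{-\tau}\le Cw$, so (\ref{ann}) gives $\int_{\cA_j}|\nabla u|^N\dd x\le C$. Let $\bar u_j$ be the mean of $u$ over $\cA_j$. Trudinger's inequality \cite{T} and Poincar\'e's inequality give
\[
\int_{\cA_j}\exp\bigl(c|u-\bar u_j|^{N'}\bigr)\dd x\le C|\cA_j|\le CD^Ne^{-Nj}.
\]
Moreover $W_j|\bar u_j|^N\le CW_jM_j\le C(1+j)^{N-1}$. Hence on $\cA_j\cap\Omega$,
\[
(w^{1/N}|u|)^{N'}\le C|u-\bar u_j|^{N'}+C(1+j).
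\]
If $c$ in (\ref{C1}) is small enough, then $\cA_j$ contributes at most $CD^Ne^{(1-N)j}$ to that integral. It remains to sum over $j$. \fin

\section{Best constants}

In this section the constants may depend on $\Omega$, $K$ and $D$.

{\em Proof of Theorem A(2):} We have $I_D[u]\le\int|\nabla u|^p\dd x$. An improvement of the space or of the exponents would therefore improve the corresponding embedding of $W_0^{1,p}$ of a ball. But $L^{p^*,p}$ is the smallest rearrangement invariant space containing $W_0^{1,p}$ of a ball \cite{EKP}, the exponent $\alpha_N$ is sharp \cite{Mo}, and $1-N/p$ is sharp by scaling.

Now let $|\Omega|<\infty$ and $D=D_*>R$. By continuity in $D$, we have $I_D\ge0$. Suppose that the relevant inequality in Theorem A(1) holds. According to the case, $I_D[u]$ then controls $\|u\|^p_{L^{p^*}}$, or $\||u|^N\|_{N'}$ (by homogeneity), or $\sup|u|^pd^{N-p}$ (take $z\in K$). The set $\Omega\cap\{s\le\ell\}$ has finite measure, and on it $d$ lies between two positive constants. So in each case H\"older's inequality gives (\ref{inner}), and hence (\ref{basic}).

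By Lemma \ref{weights}, for small $\delta'>0$ and $s\ge\log(D_*/R)$,
\[
B(s-\delta')-B(s)\le2\delta'\eta(s-\delta')^3\le C\delta'w(s)^2 .
\]
Together with (\ref{basic}) this shows that $I_{D_*e^{-\delta'}}\ge0$ for small $\delta'$, which contradicts the definition of $D_*$. \fin

The case $D_*>R$ does occur. Let $\Omega=(-1,1)\times(-2,2)^{N-1}$, $K=\partial\Omega$ and $k=1$. Since $B(s)\ge\sum_i(1+s)^{-2i}=1/(s(2+s))$, we have $I_D[u]\to-\infty$ as $D\downarrow1$ for every $u\in C_c^\infty(\Omega)$ with $u(0)\ne0$.

{\em Proof of Theorems B(3) and C(3):} We use test functions concentrated near a regular point.

{\bf Step 1.} Fix $0\le\varphi\in C_c^\infty(0,1)$ with $\max\varphi=1$, and let $M=p+3$. For $\ell\ge1$ and large $n$ define $z(\tau)\ge0$, for $\tau>1$, by
\[
z^p=\frac1w\,\varphi^M\Bigl(\frac{\log A(\tau)-n}\ell\Bigr).
\]
This is a $C^1$ function with compact support, and the support moves to infinity as $n\to\infty$. Below, no constant depends on $n$ or $\ell$. Since $(\log A)'=w$,
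\[
\int w^2z^p\dd\tau=c_1\ell,\qquad c_1=\int_0^1\varphi^M .
\]
Let $y_0=\eta+w$. Where $z>0$ put
\[
y_1=\frac{pz'}z=y_0+\frac{Mw\varphi'}{\ell\varphi},\qquad\text{so that}\qquad|y_1|\le\frac C{\tau\varphi}.
\]
For all real $y_1$,
\[
|h+y_1/p|^p\le|h|^p+|h|^{p-2}hy_1+\kappa y_1^2+C(|y_1|^3+|y_1|^M).
\]
We multiply by $z^p$ and integrate. The linear term drops out because $y_1z^p=(z^p)'$. The last term contributes at most $C\int_1^\infty\tau^{-3}w^{-1}\dd\tau$, which is finite by (\ref{ric}). For the quadratic term, an integration by parts and (\ref{ric}) give
\[
\int y_1^2z^p\dd\tau=\int\bigl((y_1-y_0)^2-2y_0'-y_0^2\bigr)z^p\dd\tau\le\frac C\ell+\int(B+w^2)z^p\dd\tau .
\]
Altogether,
\begin{equation}\label{test}
\int\Bigl(|hz+z'|^p-(|h|^p+\kappa B)z^p\Bigr)\dd\tau\le\kappa c_1\ell+C .
\end{equation}

{\bf Step 2.} Let $v(r)=e^{h\tau}z(\tau)$, where $s=\log(D/r)$. Under both (C) and (C$'$) we have $\gamma^{p-1}e^{ph\tau-pHs}=1$. It follows that $\int(|v'|^p-Pv^pr^{-p})r^{k-1}\dd r$ equals $D^{k-p}$ times the left side of (\ref{test}), and that
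\[
\int\gamma^pw^2v^pr^{k-1-p}\dd r=D^{k-p}c_1\ell .
\]
If $k=N$ we take $u=v(d)$. If $k<N$ we take $u=\psi(\pi(x))v(d)$, where $\pi$ is the nearest point projection onto $K$ and $\psi\ge0$ is a fixed smooth bump function on $K$ near the regular point. For $k=1$ we use only a side of $K$ contained in $\Omega$. For large $n$ we have $u\in\Lip(U)$.

In tubular coordinates, with $r=d$, the volume element is $(1+O(r))r^{k-1}\dd r$ times the measure on the unit normal bundle. Moreover,
\[
|\nabla u|^p\le\psi^p|v'|^p+Cr\bigl(|v'|^p+v^pr^{-p}\bigr).
\]
Since $z^p+|z'|^p\le C/w$, all error terms are bounded by $C\int_1^\infty e^{-s}\gamma^{-p}w^{-1}\dd\tau<\infty$. Hence, for some $c_2>0$,
\[
I_D[u]\le\kappa c_2\ell+C,\qquad\int\gamma^pw^2\frac{|u|^p}{d^p}\dd x\ge c_2\ell-C .
\]
Letting $\ell\to\infty$ shows that $\kappa$ is the best constant in (\ref{B0}) and (\ref{C0}). Fixing a large $\ell$ and letting $n\to\infty$ shows that $w$ is optimal there.

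{\bf Step 3.} Let $k=N$ and $\ell=1$, and let $n\to\infty$. Then $I_D[u]\le C$, the support of $u$ shrinks to the origin, and
\[
\gamma^{p-1}w\,|u|^p|x|^{N-p}=D^{N-p}\varphi^M .
\]
If $p<N$, the integral in (\ref{B1}) equals $c\int\varphi^{Mp^*/p}w\dd s$, which is a positive number independent of $n$. If $p>N$, then $|u(x)-u(0)|=D^{N/p-1}\omega(|x|)$ at the points where $\varphi=1$. In both cases the inequality with $\tilde w$ fails for large $n$.

If $p=N$, then $(w^{1/N}|u|)^{N'}\ge c(1+s)$ on an annulus $\cA_{t_n}$ with $t_n\to\infty$, and this annulus has volume $ce^{-Nt_n}$. We divide $u$ by a constant so that $I_D[u]\le1$. With $\tilde w$ in place of $w$, the integral in (\ref{C1}) then tends to infinity, whatever the positive constant in the exponent. \fin

\end{document}
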